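\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\In}{In}

\title[Simplification of the multiplicity by induction]{On the simplification of the multiplicity by induction on the dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification.} 14E15, 13H15}
\keywords{Multiplicity, equimultiple centers, tangent cone.}

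\begin{document}

\begin{abstract}
Let $X$ be a pure dimensional excellent scheme, and let $x$ be a point whose local ring contains a field and has perfect residue field. A theorem of Villamayor states that, if the reduced tangent cone at $x$ is not regular, then the problem of lowering the multiplicity near $x$ reduces to the same problem in smaller dimensions.

We give a short proof. After completion at $x$, two explicit equations cut out in $X\times\A^1$ a scheme of dimension $\dim X-1$ with the same points of highest multiplicity as $X$, before and after any sequence of permissible blow ups. The verification rests on Rees's multiplicity theorem and on Taylor's formula. A noetherian induction then lowers the multiplicity over a Zariski neighborhood of $x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}\label{problem}
Let $X$ be an excellent scheme which is pure dimensional, meaning that its maximal chains of irreducible closed subsets all have the same length. Let $n$ be the highest multiplicity of a point of $X$. Given a sequence of blow ups
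$$X=X_0\leftarrow X_1\leftarrow\dots\leftarrow X_r,$$
write $F(X_i)$ for the set of points of $X_i$ of multiplicity $n$. The sequence is {\em permissible} if the center chosen in each $X_i$ is regular and contained in $F(X_i)$. It is a {\em simplification of the multiplicity} if, moreover, $F(X_r)=\emptyset$.

Following \cite{V15}, let SPM($d$) be the assertion that a simplification exists for every such $X$ of dimension $d$ on which the multiplicity is not constant. When the multiplicity is constant, $X_{red}$ is regular and the blow up of $X$ at $X_{red}$ is empty. We count this as a simplification too.

Our aim is to prove the following result of Villamayor \cite[Theorem 1.4]{V15}. Here $C_{X,x}$ is the tangent cone of $X$ at $x$.
\end{parrafo}

\begin{theorem}\label{Main}{\bf (Main Theorem)}
Let $X$ be a pure dimensional excellent scheme, and let $d$ be its dimension at a point $x$. Suppose that $\calo_{X,x}$ contains a field, that $k(x)$ is perfect, and that $(C_{X,x})_{red}$ is not regular. If {\rm SPM($d'$)} holds for all $d'<d$, then some Zariski neighborhood of $x$, on which $\mult_X(x)$ is the highest multiplicity, admits a simplification of the multiplicity.
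\end{theorem}

\begin{parrafo}\label{equiv}{\em Reduction to a scheme of smaller dimension.}
Call a cone over a field $k$ {\em nonlinear} if its $\bar k$-points do not form a vector subspace. If $k$ is perfect and the reduced cone is not regular, then the cone is nonlinear.

Two pure dimensional closed subschemes $X$, $X'$ of an excellent scheme $W$ are {\em equivalent}, written $X\sim X'$, if their strict transforms satisfy $F(X_r)=F(X'_r)$ after every sequence of $r\geq0$ blow ups of $W$ that is permissible for both. By induction on $r$, they then have the same permissible sequences and the same simplifications. The Main Theorem will be deduced from the next statement, which has no inductive hypothesis.
\end{parrafo}

\begin{theorem}\label{Drop}
Let $A$ be a complete local ring of pure dimension $d$, containing a field, and suppose that the tangent cone of $X=\Spec(A)$ at its closed point is nonlinear. Then $X=X\times\{0\}$ is equivalent to a closed subscheme $X'\subset X\times\A^1$ which is local and of pure dimension $d-1$.
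\end{theorem}

\begin{parrafo}{\bf One equation vs two equations.}
In \cite{V15} the scheme $X$ is projected to a regular scheme and replaced by a complete intersection. The tangent cone is studied through the theorem of Hironaka--Schickhoff, group schemes and Hironaka's $\tau$-invariant. Elimination theory \cite{V07} then provides a function $g$ on the base, and the induction is applied to the section $g=0$.

We keep the projection and the idea of cutting by $g$, which for us is just a symmetric function of the differences of the roots of one polynomial. The other tools are not needed. However, the section alone can lose information. In characteristic zero, take
$$f=T^3+V^2T+Vs^2,\qquad g=V^2 .$$
The origin is the only triple point of the surface $f=0$. The function $g$ satisfies the conditions in \cite[5.5]{V15}, by Proposition \ref{toeq} below, since $\Delta_2(f)=6V^2$. But $f=g=0$ has multiplicity $6$ along the whole $s$-axis. So the equality of highest multiplicity loci in \cite[Lemma 5.7]{V15}, as stated in the arXiv version, does not hold for this example.

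We therefore add one variable $U$ and a second equation, of the form
$$U\prod_{|\alpha|<n}\bigl(U^{\,n-|\alpha|}-\partial^\alpha f\bigr)=0 .$$
It records the derivatives of $f$ along the section, and Taylor's formula recovers the order of $f$ from them. In the example it produces the branches $U=0$ and $U=\pm s$, which meet only at the origin.
\end{parrafo}

\begin{parrafo}{\em Earlier work.}
The description of the highest multiplicity locus by monic polynomials, and its stability under blow ups, are due to Villamayor \cite{V14}, who builds on Lipman's treatment of finite projections \cite{Lipman}. We reprove what we need of it. The functions $\Delta_b$ belong to the elimination algebra of \cite{V07}. Weighted equations and their equivalence come from Hironaka \cite{H77}. Restricting weighted derivatives to a subscheme is the idea behind coefficient ideals and maximal contact (see \cite{Giraud}), and our triangular systems are close to the presentations of Benito and Villamayor \cite{BV}. The passage from complete to excellent rings adapts the localization argument of Hironaka \cite{H64}, in the form given by Temkin \cite{Temkin}. The step for which we know no earlier source is Proposition \ref{toscheme}.

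Resolution theorems in positive characteristic have recently been announced in \cite{Tian} and \cite{PS}. We have not checked them and do not use them.
\end{parrafo}

\begin{parrafo}
Section 2 lists the classical facts that we quote, and describes the blow ups of schemes that are finite over a regular base. In Section 3 we pass from such a scheme to weighted equations, and from weighted equations back to a scheme. Theorem \ref{Drop} is proved in \ref{PDrop}, and the Main Theorem in \ref{PMain}.
\end{parrafo}

\section{Finite covers and their stability under blow ups}

The main result of this section is Lemma \ref{blow}. It says that the blow ups we consider amount to substitutions $T=a+tT'$.

\begin{parrafo}\label{classical}{\em Classical properties of the multiplicity.}
The following hold for excellent schemes whose local rings are equidimensional.
\begin{enumerate}
\item[(M1)] The multiplicity is upper semi-continuous, and it does not increase under the blow up at a regular center along which it is constant (\cite{Dade}, \cite{Orbanz}).
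\item[(M2)] It is preserved by regular morphisms. It is the sum of the multiplicities of the reduced irreducible components, weighted by the generic lengths. On an integral scheme it equals one exactly at the regular points (\cite[\S23 and \S40]{Nagata}).
\item[(M3)] If $I$ is primary to the maximal ideal $\m$ of one of the local rings, then $e(I)\geq e(\m)$. Equality holds if and only if $I$ is a reduction of $\m$, that is, $\m$ is integral over $I$ (\cite{Rees}).
\item[(M4)] Let $(S,\m,k)$ be a regular local ring with quotient field $K$, and let $B$ be a finite $S$-algebra whose minimal primes contract to zero. Then $\dim_K(B\otimes_SK)=\sum_Q[k(Q):k]\,e(\m B_Q)$, where $Q$ runs over the maximal ideals of $B$ (\cite[Ch.~VIII, \S10]{ZS}).
\end{enumerate}
\end{parrafo}

\begin{parrafo}\label{systems}{\em Systems and covers.}
A {\em system} $E$ on a regular scheme $W$ is a finite family of pairs $(h,b)$, where $h$ is a function and $b\geq1$ is an integer. Let $Z(E)$ be the set of common zeros, and let $F(E)$ be the set of points at which every $h$ has order at least $b$. When $W$ is blown up at a regular center in $F(E)$, the {\em transform} $E_1$ consists locally of the pairs $(h/t^b,b)$, where $t$ defines the exceptional divisor. Permissible sequences and equivalence are now defined for systems, or for a system and a subscheme, as in \ref{problem} and \ref{equiv}. Equivalence is transitive.

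In Sections 2 and 3, $S$ is an excellent regular domain with quotient field $K$, and $W=\Spec(S[T_1,\dots,T_m])$. A system $\{(h_j,n_j)\}_{1\leq j\leq m}$ is {\em triangular} if each $h_j$ lies in $S[T_1,\dots,T_j]$ and is monic of degree $n_j$ in $T_j$. If, in addition, $h_j\in\langle I,T_1,\dots,T_m\rangle^{n_j}$ for an ideal $I\subset S$, then comparing coefficients gives
\begin{equation}\label{shape}
h_j=T_j^{n_j}+\sum_{i=1}^{n_j}c_{ji}T_j^{n_j-i},\qquad c_{ji}\in\langle I,T_1,\dots,T_{j-1}\rangle^i .
\end{equation}

A {\em cover} is a non-empty closed subscheme $X=\Spec(B)\subset W$, finite over $S$, whose irreducible components all dominate $\Spec(S)$. Its {\em degree} is $n=\dim_K(B\otimes_SK)$. By (M3) and (M4) its multiplicity is everywhere at most $n$. For a cover, $F(X)$ denotes the set of points of multiplicity $n$. This agrees with \ref{problem} as soon as the set is non-empty.

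The geometric generic fiber of a cover is a finite set $X(\bar K)\subset\bar K^m$ of points with coordinates integral over $S$. We have $X\subset Z(E)$, as sets, if and only if the polynomials of $E$ vanish on $X(\bar K)$.

For $z\in\Spec(S)$, fix a valuation $\nu_z$ of $\bar K$ that extends the order function of the regular local ring $(S_z,\m_z)$. It is non-negative on elements integral over $S_z$.
\end{parrafo}

\begin{lemma}\label{point}
Let $E$ be triangular, and let $y\in W$ lie over $z\in\Spec(S)$.
\begin{enumerate}
\item If $y\in F(E)$, then $y$ is the only point of $Z(E)$ over $z$, and $k(y)=k(z)$. Moreover, $\m_z$ generates a reduction of the maximal ideal of $\calo_{Y,y}$ for every closed subscheme $Y$ through $y$ supported in $Z(E)$.
\item If $X\subset Z(E)$ is a cover, then $F(E)\subset F(X)$.
\item If $X$ is any cover and $y\in F(X)$, then $y$ is defined by $\langle\m_z,T-a\rangle$ for some $a\in S_z^m$, and $\nu_z(\theta_j-a_j)\geq1$ for all $\theta\in X(\bar K)$ and all $j$.
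\end{enumerate}
\end{lemma}

\begin{proof}
Replace $S$ by $S_z$.

(1) Suppose that, after translation by elements of $S$, the variables $T_1,\dots,T_{j-1}$ vanish at all points of $Z(E)$ over $z$. Modulo $\langle\m_z,T_1,\dots,T_{j-1}\rangle$, the polynomial $h_j$ is monic of degree $n_j$ in $k(z)[T_j]$, and it still has order at least $n_j$ at $y$. So it is the $n_j$-th power of a linear polynomial, and we can translate $T_j$ as well. In the end, $\langle\m_z,T\rangle$ is the only point of $Z(E)$ over $z$. The $h_j$ are nilpotent on $Y$, so (\ref{shape}) with $I=\m_z$ shows that $T_1,\dots,T_m$ are successively integral over $\m_z\calo_{Y,y}$.

(2) By (M3) and (M4), a point $y$ of a cover $X$ lies in $F(X)$ if and only if it is the only point of $X$ over $z$, it is rational over $k(z)$, and $\m_z$ generates a reduction of its maximal ideal. As $X$ has some point over $z$, the claim follows from (1).

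(3) By the same criterion, $a$ exists, $B=\calo_{X,y}$, and $T_j-a_j$ is integral over $\m_zB$. Now apply the homomorphism $B\to\bar K$ given by $\theta$, whose image lies in the valuation ring of $\nu_z$.
\end{proof}

\begin{lemma}\label{blow}
Let $E=\{(h_j,n_j)\}$ be triangular, and let $Y\subset F(E)$ be a regular closed subscheme. Then the ideal of $Y$ has the form $J=\langle I,T-a\rangle$, with $I\subset S$ and $a\in S^m$. For any such $a$, the set $Z(E_1)$ in the blow up at $Y$ is covered by the charts
$$\Spec(S'[T']),\qquad S'=S[I/t],\qquad T=a+tT'\qquad(0\neq t\in I).$$
In each chart, $S'$ is an excellent regular domain and $E_1$ is the triangular system of the polynomials $t^{-n_j}h_j(a+tT')$. The strict transform of a cover $X\subset Z(E)$ lies in $Z(E_1)$, and in each chart it is a cover with the same generic fiber as $X$.
\end{lemma}

\begin{proof}
The maximal ideal of a regular local ring has no proper reduction. So, by Lemma \ref{point}(1), every non-empty fiber of the finite morphism $Y\to\Spec(S)$ is a reduced rational point. By Nakayama's lemma this morphism is a closed immersion. This gives $I$ and $a$. It also shows that $S/I$ is regular, and hence so is $S'$.

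Translate so that $a=0$. As $Y$ is regular we have $h_j\in J^{n_j}$, so (\ref{shape}) holds. Let $w$ be a point of the blow up outside the given charts, so that no element of $I$ generates $J\calo_w$. Let $j$ be the least index such that $T_j$ generates it. By (\ref{shape}), $h_j/T_j^{n_j}$ takes the value $1$ at $w$. Hence $w\notin Z(E_1)$.

The description of $E_1$ is clear. The strict transform of $X$ is the closure of $X\setminus Y$, so it lies in $Z(E_1)$. In a chart it is therefore finite over $S'$. Finally, $Y$ misses the generic fiber because $t\neq0$, so the generic fiber and the generic points of $X$ are unchanged.
\end{proof}

If $I=0$ there are no charts, and the lemma says that $Z(E_1)$ is empty.

\section{From schemes to equations and back}

We establish two equivalences. In each case we check that the two sets $F$ agree, and that the hypotheses are reproduced in the charts of Lemma \ref{blow}. The equivalence then follows by induction on the number of blow ups.

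\begin{parrafo}
For a monic polynomial $f$ with roots $\rho_1,\dots,\rho_n$, define $\Delta_b(f)$, for $1\leq b\leq n^2$, by
$$\prod_{i,l}\bigl(\Lambda-(\rho_i-\rho_l)\bigr)=\Lambda^{n^2}+\sum_b\Delta_b(f)\,\Lambda^{n^2-b}.$$
This is a polynomial over $\mathbb Z$ in the coefficients of $f$, homogeneous of weight $b$ when the coefficient of $T^{n-i}$ has weight $i$. Over a field, all the $\Delta_b(f)$ vanish if and only if all the roots are equal.

Let $X=\Spec(B)$ be a cover of degree $n$, and let $f_j(T_j)$ be the characteristic polynomial of multiplication by $T_j$ on $B\otimes_SK$. Its roots are the $j$-th coordinates of the points of $X(\bar K)$. As $S$ is normal, $f_j\in S[T_j]$.
\end{parrafo}

\begin{proposition}\label{toeq}
For any $l$ and $b$, the cover $X$ is equivalent to the system
$$E^+=\{(f_1,n),\dots,(f_m,n),(\Delta_b(f_l),b)\}.$$
\end{proposition}

\begin{proof}
The system $E=\{(f_j,n)\}$ is triangular and $X\subset Z(E)$. So $F(E^+)\subset F(E)\subset F(X)$. Conversely, let $y\in F(X)$, and take $z$ and $a$ as in Lemma \ref{point}(3). Every root $\rho$ of $f_j$ satisfies $\nu_z(\rho-a_j)\geq1$. Hence $f_j\in\langle\m_z,T_j-a_j\rangle^n$ and $\Delta_b(f_l)\in\m_z^b$, that is, $y\in F(E^+)$.

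In a chart of Lemma \ref{blow}, the characteristic polynomial of $T'_j$ is $f'_j=t^{-n}f_j(a_j+tT'_j)$, and $\Delta_b(f'_l)=t^{-b}\Delta_b(f_l)$. So the transform of $E^+$ is the system attached to the strict transform of $X$.
\end{proof}

\begin{lemma}\label{cone}
Let $y\in F(X)$ lie over $z$. Then the linear projection $C_{X,y}\to C_{\Spec(S),z}$ is finite. Its fiber over a geometric point $v$ has more than one point if and only if, for some $j$ and $b$, the class of $\Delta_b(f_j)$ in $\m_z^b/\m_z^{b+1}$ does not vanish at $v$.
\end{lemma}

\begin{proof}
Localize at $z$, and translate so that $y=\langle\m_z,T\rangle$. The homomorphism of local rings $S[T_j]/\langle f_j\rangle\to B_{red}$ is finite with nilpotent kernel, and $\m_z$ generates a reduction of both maximal ideals. So the induced homomorphism between the Rees rings of these ideals is also finite with nilpotent kernel. Taking fibers over $z$, we see that $(C_{X,y})_{red}$ maps finitely onto the cone defined by the initial form $\In(f_j)$, which is monic of degree $n$ in $T_j$.

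Thus the projection is finite, and the values of $T_j$ on the fiber over $v$ are exactly the roots of $\In(f_j)(v,T_j)$. It remains to note that $\Delta_b(\In(f_j))$ is the class of $\Delta_b(f_j)$ in degree $b$.
\end{proof}

For the opposite passage we use the Hasse derivatives $\partial^\alpha$, defined on $S[T]$ by $h(T+\xi)=\sum_\alpha\partial^\alpha h(T)\,\xi^\alpha$.

\begin{proposition}\label{toscheme}
Let $E=\{(h_j,n_j)\}$ be triangular, and let $D\subset Z(E)$ be any cover. Let $X'\subset D\times\A^1$ be defined by
$$H=U\prod_{j}\ \prod_{|\alpha|<n_j}\bigl(U^{\,n_j-|\alpha|}-\partial^\alpha h_j\bigr).$$
Then $X'$ is a cover in $\Spec(S[T,U])$, and it is equivalent to $E^0=E\cup\{(U,1)\}$.
\end{proposition}

\begin{proof}
The scheme $X'$ is finite and free over $D$, so it is a cover. Apart from this we use only that
\begin{equation}\label{fiber}
X'(\bar K)=\{(\theta,u):\ \theta\in\Theta,\ H(\theta,u)=0\}
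\end{equation}
for a non-empty set $\Theta\subset\bar K^m$ of common zeros of the $h_j$.

The system $E^H=E\cup\{(H,\deg_UH)\}$ is triangular, and $X'\subset Z(E^H)$. Since $\partial^\alpha$ lowers orders by at most $|\alpha|$, Lemma \ref{point}(2) gives
$$F(E^0)\subset F(E^H)\subset F(X').$$

Conversely, let $y\in F(X')$ be defined by $\langle\m_z,T-a,U-c\rangle$ as in Lemma \ref{point}(3), and fix $\theta\in\Theta$. Then $\nu_z(\theta_j-a_j)\geq1$ for all $j$, and $\nu_z(u-c)\geq1$ for every root $u$ of $H(\theta,U)$. One of these roots is $0$. Hence $c\in\m_z$, so that $U$ vanishes at $y$, and every root has $\nu_z(u)\geq1$. In view of the factors of $H$,
$$\nu_z\bigl(\partial^\alpha h_j(\theta)\bigr)\geq n_j-|\alpha| .$$
This also holds for $|\alpha|\geq n_j$, because $\theta$ is integral over $S$. Taylor's formula
$$\partial^\alpha h_j(a)=\sum_\beta\binom{\alpha+\beta}{\alpha}\,\partial^{\alpha+\beta}h_j(\theta)\,(a-\theta)^\beta$$
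now yields $\nu_z(\partial^\alpha h_j(a))\geq n_j-|\alpha|$. Therefore $h_j\in\langle\m_z,T-a\rangle^{n_j}$, and $y\in F(E^0)$.

Finally, blow up a regular center in this common set, and apply Lemma \ref{blow} to $E^0$ and $E^H$. As $U$ vanishes on the center, we may use the charts $T=a+tT'$, $U=tU'$. The transform $h'_j$ of $h_j$ satisfies
$$\partial^\alpha h'_j=t^{|\alpha|-n_j}(\partial^\alpha h_j)(a+tT').$$
So the transform of $H$ is given by the same formula in $U'$ and the $h'_j$. The generic fiber of $X'$ is unchanged, so (\ref{fiber}) holds again in each chart.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Drop}}

\begin{parrafo}\label{setup}{\em A general projection.}
Let $X=\Spec(A)$ be as in Theorem \ref{Drop}, with closed point $x$ and multiplicity $n$, and fix a coefficient field $k$. The projectivized tangent cone has pure dimension $d-1$, being a Cartier divisor in the blow up at $x$. Over $\bar k$ its reduced scheme is not linear, so it has degree at least two. It therefore meets a general linear space of codimension $d-1$ in at least two points, and it misses a general one of codimension $d$.

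If $k$ is infinite, we can thus choose generators $s_1,\dots,s_{d-1},V,T_1,\dots,T_m$ of the maximal ideal such that the projection $(s,V):C_{X,x}\to\A^d_k$ is finite and has at least two geometric points over $(0,\dots,0,1)$. If $k$ is finite, this is possible for $A\otimes_kk'$, where $k'$ is a suitable finite extension.

Assume that such generators have been chosen, and put
$$S=k[[s_1,\dots,s_{d-1}]],\qquad R=S[[V]].$$
The ideal $\langle s,V\rangle A$ is a reduction of the maximal ideal. So $X$ is a cover in $\Spec(R[T])$, and its degree is $n$ by (M4). Let $f_j\in R[T_j]$ be its characteristic polynomials. By Lemma \ref{cone}, some $\Delta_b(f_l)$ has order $b$ and contains the monomial $V^b$. By Weierstrass preparation,
\begin{equation}\label{g}
\Delta_b(f_l)=\mbox{unit}\cdot g,\qquad g\in S[V]\mbox{ distinguished of degree }b .
\end{equation}
\end{parrafo}

\begin{parrafo}\label{PDrop}(Proof of Theorem \ref{Drop}.)
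Suppose first that the choice in \ref{setup} is possible over $k$. View $X$ as a cover in $\Spec(R[T,U])$ on which $U=0$. The characteristic polynomial of $U$ is $U^n$, and the pair $(U^n,n)$ is equivalent to $(U,1)$. So Proposition \ref{toeq} gives
$$X\sim\{(g,b),(f_1,n),\dots,(f_m,n),(U,1)\}.$$

Replace each coefficient of $f_j$ by its Weierstrass remainder modulo $g^n$. This gives $h_j\in S[V,T_j]$, monic of degree $n$ in $T_j$, with $f_j-h_j\in\langle g^n\rangle$. Since $b\geq1$, the same relation holds between the transforms after every permissible blow up. At a zero of $g$, it shows that $f_j$ has order at least $n$ if and only if $h_j$ does. Hence
$$X\sim E\cup\{(U,1)\},\qquad E=\{(g,b),(h_1,n),\dots,(h_m,n)\}.$$

Now $E$ is triangular over the smaller ring $S$, in the variables $V,T_1,\dots,T_m$. The scheme $D=\Spec(A/gA)$ is finite over $R/gR=S[V]/\langle g\rangle$. It has pure dimension $d-1$, because $g$ lies in no minimal prime of $A$. So $D$ is a cover over $S$, contained in $Z(E)$. Proposition \ref{toscheme} gives a cover over $S$,
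$$X'=\{g=H=0\}\subset X\times\A^1,$$
which is equivalent to $E\cup\{(U,1)\}$ in $\Spec(S[V,T,U])$.

The same equivalence holds in $\Spec(R[T,U])$. Indeed, $S[V]\to R$ is flat and is an isomorphism modulo every power of $g$. So this base change commutes with blow ups, and it identifies the closed subschemes and the completed local rings over $g=0$, where $X'$ and all the sets $F$ lie. Thus $X\sim X'$. In particular $x\in F(X')$, so the degree of $X'$ is its highest multiplicity, and $x$ is its only closed point. As a cover over $S$, it has pure dimension $d-1$.

It remains to descend from a finite extension $k'$ of a finite field $k$. If $P$ is a pure dimensional excellent local scheme with reduced components $P^i$, then along any permissible sequence
$$F(P_r)=\bigcap_iF(P^i_r).$$
This follows from additivity (M2) by induction on $r$, since by (M1) the multiplicity of $P^i_r$ is bounded by that of $P^i$ at its closed point. Consequently a finite reduced union of local schemes of pure dimension $d-1$, each equivalent to $X_{k'}$, is again equivalent to $X_{k'}$. Apply this to the Galois conjugates of the scheme constructed over $k'$. Their union is $X'_{k'}$ for a reduced closed subscheme $X'\subset X\times\A^1$, local and of pure dimension $d-1$. The base change to $k'$ is \'etale and surjective, so $X'\sim X$. \qed
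\end{parrafo}

To remove the completion we shall apply Theorem \ref{Drop} at non-closed points as well. The next lemma allows this.

\begin{lemma}\label{gen}
Let $X$ be the spectrum of a pure dimensional excellent local ring containing a field. If the tangent cone is nonlinear at the closed point, then it is nonlinear at every $\eta\in F(X)$. In particular, $F(X)$ contains no generic point of $X$.
\end{lemma}

\begin{proof}
Let $\tilde X\to X$ be the completion, followed if necessary by the finite extension in \ref{setup}. This morphism is regular and surjective. If $y$ is a generic point of the fiber over $\eta$, then $C_{\tilde X,y}=C_{X,\eta}\otimes_{k(\eta)}k(y)$ and $y\in F(\tilde X)$.

Let $z\in\Spec(R)$ be the image of $y$. The function $\Delta_b(f_l)$ of (\ref{g}) has order at least $b$ at $z$ by Proposition \ref{toeq}, and at most $b$ by semi-continuity. By Lemma \ref{cone}, the cone $C_{\tilde X,y}$ has a finite linear projection that is not injective on geometric points. So these points do not form a vector space.
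\end{proof}

\begin{parrafo}\label{PMain}(Proof of Theorem \ref{Main}.)
It is enough to simplify $\Spec(\calo_{X,x})$. Indeed, shrink $X$ so that $x$ has highest multiplicity, and extend the successive centers by taking closures. The singular loci of these closures, and the final set $F(X_r)$, have closed images in $X$ that miss $x$. Removing those images gives the required neighborhood.

So assume that $X$ is local. For any permissible sequence, the image $\Sigma$ of $F(X_r)$ in $X$ is a closed subset of $F(X)$, by (M1). Choose a sequence for which $\Sigma$ is minimal. Suppose that $\Sigma\neq\emptyset$, and let $\eta$ be a generic point of $\Sigma$. We prolong the sequence so as to remove $\eta$.

Put $\hat X=\Spec(\hat\calo_{X,\eta})$. The morphism $\hat X\to X$ is regular, so our sequence pulls back to a permissible sequence $\hat X\leftarrow\dots\leftarrow\hat X_r$, and $F(\hat X_r)$ lies over the closed point. By Lemma \ref{gen} and Theorem \ref{Drop}, $\hat X$ is equivalent to a scheme $X'$ of dimension less than $d$. Its transform $X'_r$ is pure dimensional and excellent, so it has a simplification by the inductive hypothesis. The same centers give a simplification
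\begin{equation}\label{formal}
\hat X_r\leftarrow\dots\leftarrow\hat X_q ,
\end{equation}
and all of them lie over the closed point of $\hat X$. We may take them irreducible, by blowing up their components one at a time.

The closed fiber of $\hat X_r$ is the fiber of $X_r$ over $\eta$. So the first center $\hat Y$ of (\ref{formal}) is the pull-back of its closure $Y\subset F(X_r)$. The scheme $Y$ is integral, and it is regular at its points over $\eta$. It has dimension less than $d$, because $\eta$ is not a generic point of $X$.

Apply the inductive hypothesis to $Y$ repeatedly, until its multiplicity is one everywhere and it has become regular. Blow up $X_r$ at the same centers, and then at the regular strict transform of $Y$. These blow ups are permissible: at each stage the closed set $F$ contains the generic point of the strict transform of $Y$, and hence all of it. Every center but the last lies over the singular locus of $Y$, so its pull-back to $\hat X$ is empty. We have thus prolonged our sequence so that its pull-back is the first step of (\ref{formal}).

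Treat the remaining steps in the same way. At the end the set $F$ has no point over $\eta$, and its image is still contained in $\Sigma$ by (M1). This contradicts the minimality of $\Sigma$. Hence $\Sigma=\emptyset$, and the chosen sequence is a simplification. \qed
\end{parrafo}

\begin{remark}
In \cite{V15} the constructions are carried out after completion or on an \'etale neighborhood. If a simplification is wanted only in that sense, then \ref{gen} and \ref{PMain} can be omitted, and only a {\em local} inductive hypothesis is needed. For the completion this is immediate from Theorem \ref{Drop}, since $X'$ is local.

Now let $x$ be a closed point of a pure dimensional scheme of finite type over a perfect field. Then \ref{setup} and \ref{PDrop} apply to the henselization $A$ of $\calo_{X,x}$, with algebraic power series in place of formal ones: $A$ contains $k(x)$, it is finite over $R$ by Zariski's Main Theorem, and the Weierstrass theorems remain valid \cite{Lafon}. The resulting $X'$ is the henselization of a scheme of finite type of dimension $d-1$. So \'etale local simplification in dimension $d-1$, for schemes of finite type over the same field, gives an \'etale local simplification at $x$.
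\end{remark}

\end{document}
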